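\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
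\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\numberwithin{equation}{section}

\begin{document}

\title[Multi-peakons of the vector Camassa--Holm equation]{Long-time asymptotics for multi-peakon solutions of the vector Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vector Camassa--Holm equation, peakons, Clifford algebras, long-time asymptotics}
\subjclass[2020]{Primary 37K40, 35B40; Secondary 37K20, 34A55}

\begin{abstract}
 We determine the long-time behavior of multi-peakon solutions of the vector (Clifford algebra) Camassa--Holm equation, for any number of peakons and components.
 In Euclidean signature, every solution continues through its collisions and resolves into quasi-periodically oscillating peakons and bound states.
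 For positive solutions in Lorentzian signature, which include those of the Euler--Bernoulli beam system, all peakons separate at a linear rate and their amplitudes are asymptotically quasi-periodic.
\end{abstract}

\maketitle

\section{Introduction}

 The subject of this article is the long-time behavior of peaked solitons of the vector Camassa--Holm equation
 \begin{align}\label{eqnVCH}
  M_t + uM_x + 2u_xM & = \spr{\ve}{M}Q - \spr{M}{Q}\ve, & u-u_{xx} & = \spr{\ve}{M}, & Q_x & = M.
 \end{align}
 Here $M$ takes values in a $d$-dimensional real vector space $\cV$ with a non-degenerate symmetric bilinear form, and $\ve$ is a fixed vector with $\spr{\ve}{\ve}=1$.
 The two potentials are normalized by $u(\pm\infty)=0$ and $Q(-\infty)=-Q(+\infty)$.
 For $d=1$, this is the Camassa--Holm equation \cite{caho93}.
 For $d=2$ and Lorentzian signature, the system appeared in \cite{gewa13} and was derived in \cite{besz23} as an isospectral deformation of the Euler--Bernoulli beam.
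 The general case, which has a Lax pair with values in the Clifford algebra of $\cV$, was introduced in \cite{besz25} and studied in \cite{hns26}.

 Like the scalar equation, \eqref{eqnVCH} has multi-peakon solutions $M=2\sum_{j=1}^N p_j\delta_{x_j}$, where functions with jumps are evaluated as the mean of their one-sided limits.
 The positions $x_1<\dots<x_N$ and the amplitudes $p_1,\dots,p_N\in\cV$ obey
 \begin{align}\label{eqnODE}\begin{split}
  \dot x_j & = \sum_{k=1}^N \spr{\ve}{p_k}\E^{-|x_j-x_k|}, \\
  \dot p_j & = \sum_{k=1}^N \sgn(j-k)\left( \spr{\ve}{p_k}\E^{-|x_j-x_k|}p_j + \spr{\ve}{p_j}p_k - \spr{p_j}{p_k}\ve \right).
 \end{split}\end{align}
 The last two terms do not decay with distance, so that the peakons never decouple.

 For $d=1$, these terms cancel and the dynamics is completely understood: the system is solved by Stieltjes continued fractions \cite{besasz00}, its solutions can be continued conservatively through collisions \cite{brco07, ecko14, hora07}, and the peakons end up as free particles.
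 Much less is known for $d\geq2$.
 The discrete inverse spectral problem was solved for the beam in \cite{besz23}, and Clifford-valued continued fractions were used in \cite{hns26} to construct peakons for the Hunter--Saxton limit of \eqref{eqnVCH}.
 The closest result to ours is due to Karlson and Szmigielski \cite{kasz26}, who treat the beam system with positive masses.
 They show global existence for every $N$.
 For $N=2$, they prove that the peakons separate linearly while their amplitudes approach a periodic orbit, which had been observed numerically before.
 To our knowledge, the long-time behavior of \eqref{eqnODE} has remained open for more than two peakons, and in Euclidean signature so has the continuation through collisions.
 One obstacle is that the spectral data do not evolve explicitly, since their evolution is driven by the total amplitude $p_1+\dots+p_N$, which is not conserved.

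 We solve this problem for all $N$ and $d$, without any genericity assumptions.
 In Euclidean signature, every solution has a global conservative continuation, and for $d\geq2$ almost every solution is free of collisions (Section~\ref{secCC}).
 Our main result (Theorem~\ref{thmMain}) states that the positions always satisfy
 \begin{align}\label{eqnIntro}
  x_j(t) = v_jt + n_j\log t + X_j(\nu t) + o(1), \quad t\rightarrow\infty,
 \end{align}
 with integers $n_j$ and continuous functions $X_j$ on a torus, and that the heights of the peaks are asymptotically quasi-periodic.
 As a consequence, the solution resolves into quasi-periodic peakons and bound states (Theorem~\ref{thmRes}).
 The asymptotics \eqref{eqnIntro} also hold in any signature as long as the amplitudes stay bounded.
 For positive solutions in Lorentzian signature, we prove in addition that the velocities $v_j$ are distinct (Theorem~\ref{thmLor}), which extends the qualitative picture of \cite{kasz26} to all $N$ and $d$.
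 Explicit examples in Section~\ref{secEX} show that bound states and logarithmic terms really occur, although the scalar equation has neither.
 Bound pairs of peakons are known for other two-component systems; see \cite{chhusz16}, for instance.

 The proof starts in Section~\ref{secSP} from the spectral problem, and from the observation in \cite[Proposition~3.6]{kasz26} that one block of its transfer matrix satisfies a closed Lax equation.
 We integrate this equation in Section~\ref{secINT} with Baker--Akhiezer functions \cite{du81, kr77}.
 Its spectral curve may be singular, reducible or non-reduced.
 We therefore work on a smooth splitting curve and encode the singularities by finitely many linear conditions, an idea familiar from the theory of singular finite-gap solutions (compare \cite{sewi85}).
 This places $\E^{x_j}$ and $p_j$ in a certain field of functions of time.
 The theta functions in the denominators need not be bounded away from zero, but a priori Lipschitz bounds turn out to be enough to extract the asymptotics in Section~\ref{secLT}.

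\subsection*{Notation}

 We write $p^2=\spr{p}{p}$.
 The signature is called Euclidean if the form is positive definite, and Lorentzian if it is negative definite on the orthogonal complement of $\ve$.
 A {\em configuration} consists of points $x_1<\dots<x_N$ and vectors $p_1,\dots,p_N$ with $p_j^2\not=0$, and a {\em multi-peakon solution} is a solution of \eqref{eqnODE} that starts from a configuration at $t=0$.
 We set
 \begin{align*}
  m_j & = \spr{\ve}{p_j}, & y_j & = \E^{x_j}, & s_j & = x_{j+1}-x_j, & P & = \sum_{j=1}^N p_j,
 \end{align*}
 as well as
 \begin{align*}
  U(x) & = \sum_{j=1}^N p_j\E^{-|x-x_j|}, & Q(x) & = \sum_{j=1}^N p_j\sgn(x-x_j), & E & = \sum_{j=1}^N\spr{p_j}{U(x_j)},
 \end{align*}
 so that $u=\spr{\ve}{U}$.
 The value of $Q$ between $x_j$ and $x_{j+1}$ is denoted by $Q_j$, with $Q_N=-Q_0=P$.
 It is immediate from \eqref{eqnODE} that $\spr{\ve}{P}$ is conserved and that
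 \begin{align}\label{eqnNorm}
  \frac{d}{dt}\, p_j^2 = 2p_j^2\sum_{k=1}^N\sgn(j-k)\,m_k\E^{-|x_j-x_k|}.
 \end{align}
 In particular, $p_j^2$ keeps its sign.
 To compare with \cite{hns26}, take $\alpha=1/4$ and $\mathbf{m}=M/2$ there and change the sign of $u$.
 The system in \cite{kasz26} becomes \eqref{eqnODE} after doubling the positions.

\section{The spectral problem}\label{secSP}

 The Clifford algebra of $\cV$ is generated by the relations $pq+qp=2\spr{p}{q}$.
 Left multiplication identifies its elements with real $r\times r$ matrices, where $r=2^d$.
 Vectors then become traceless matrices, which are symmetric in Euclidean signature.
 Let $X\mapsto\overline{X}$ be the complex linear anti-automorphism with $\overline{p}=-p$.
 A {\em paravector} is a sum $X=a+p$ of a complex scalar and a complex vector.
 It satisfies $X\overline{X}=a^2-p^2$ and $\det X=(X\overline{X})^{r/2}$, and its inverse, if it exists, is a paravector again.

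\subsection{The Weyl function}

 Given a configuration and a nonzero $\zeta\in\C$, consider the matrix solution of
 \begin{align}
  -f''+\frac14 f = \frac{1}{2\zeta}Mf
 \end{align}
 which equals $\E^{x/2}$ to the left of $x_1$.
 It has the form $A_j\E^{x/2}+B_j\E^{-x/2}$ between $x_j$ and $x_{j+1}$, where $A_0=1$, $B_0=0$ and
 \begin{align}\label{eqnRec}
  \begin{pmatrix} A_j\\B_j\end{pmatrix} & = T_j\begin{pmatrix} A_{j-1}\\B_{j-1}\end{pmatrix}, & T_j & = 1+\frac{p_j}{\zeta}Z_j, & Z_j & = \begin{pmatrix} -1 & -y_j^{-1}\\ y_j & 1\end{pmatrix}.
 \end{align}
 We write $A=A_N$ and $B=B_N$.
 Since $Z_j$ has rank one, multiplying out gives
 \begin{align}\label{eqnA}
  A(\zeta) = 1+\sum_{l=1}^N(-\zeta)^{-l}\sum_{j_1<\dots<j_l}\ \prod_{i=1}^{l-1}\left(1-\frac{y_{j_i}}{y_{j_{i+1}}}\right)p_{j_l}\cdots p_{j_1}.
 \end{align}
 The rational function $W=BA^{-1}$, which vanishes at infinity, is called the Weyl function.
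 Our first lemma is a version of the continued fraction expansions in \cite{besz23, hns26}.

\begin{lemma}\label{lemCF}
 The function $W$ is paravector-valued and analytic at zero.
 All $y_j$ and $p_j$ are obtained from its Taylor coefficients at zero by rational operations.
\end{lemma}

\begin{proof}
 Set $W_j=B_jA_j^{-1}$ and $y_0=0$.
 From \eqref{eqnRec} we get
 \begin{align}\label{eqnCF}
  (y_j+W_j)A_j & = (y_j+W_{j-1})A_{j-1}, & (y_j+W_j)^{-1} & = (y_j+W_{j-1})^{-1}-\frac{p_j}{\zeta y_j}.
 \end{align}
 Since $W_0=0$ and $y_j\not=y_{j-1}$, it follows by induction that $W_j$ is paravector-valued with
 \begin{align*}
  W_j(\zeta) = -y_j-y_jp_j^{-1}\zeta+\OO(\zeta^2), \quad \zeta\rightarrow0.
 \end{align*}
 Thus the Taylor series of $W_j$ yields $y_j$ and $p_j$, and then the series of $W_{j-1}$ by \eqref{eqnCF}.
\end{proof}

 Let $\bg$ be the positive definite block matrix with scalar blocks $\E^{-|x_j-x_k|/2}$, and let $\bp=\diag(p_1,\dots,p_N)$.

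\begin{lemma}\label{lemSpec}
 There are nonzero numbers $c_1,\dots,c_N$ such that
 \begin{align}\label{eqnDet}
  \det A(\zeta) & = \det\left(1-\zeta^{-1}\bg\bp\right) = D(\zeta)^{r/2}, & D(\zeta) & = \prod_{k=1}^N\left(1-c_k^2\zeta^{-2}\right),
 \end{align}
 where $D=A\overline{A}$.
 They satisfy
 \begin{align}\label{eqnTrace}
  \sum_{k=1}^N c_k^2 & = E, & \prod_{k=1}^N c_k^2 & = \prod_{j=1}^N p_j^2\ \prod_{j=1}^{N-1}\left(1-\E^{-s_j}\right)^2.
 \end{align}
 In Euclidean signature, all $c_k$ can be chosen positive.
\end{lemma}

\begin{proof}
 By \eqref{eqnCF}, the function $A$ is a product of paravectors.
 Hence $D=A\overline{A}$ is scalar and $\det A=D^{r/2}$.
 The automorphism $p\mapsto-p$ turns $A(\zeta)$ into $A(-\zeta)$, so that $D$ is even.
 Its coefficients of $\zeta^{-2}$ and $\zeta^{-2N}$ can be read off from \eqref{eqnA}, which gives the form of $D$ and \eqref{eqnTrace}.

 Next, let $\alpha$ and $\beta$ be the block columns with entries $y_j^{1/2}$ and $y_j^{-1/2}$, and note that $\bk=\bg-\alpha\beta^\top$ is strictly lower triangular.
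 By \eqref{eqnRec}, the column $\phi$ with entries $\alpha_jA_{j-1}+\beta_jB_{j-1}$ satisfies $\phi=\alpha+\zeta^{-1}\bk\bp\phi$, and $A=1-\zeta^{-1}\beta^\top\bp\phi$.
 Since $\det(1-\zeta^{-1}\bk\bp)=1$, we obtain
 \begin{align*}
  \det A = \det\left(1-\zeta^{-1}(1-\zeta^{-1}\bk\bp)^{-1}\alpha\beta^\top\bp\right) = \det\left(1-\zeta^{-1}\bg\bp\right).
 \end{align*}
 In Euclidean signature, $\bg\bp$ is similar to the symmetric matrix $\bg^{1/2}\bp\bg^{1/2}$.
\end{proof}

 We refer to $c_1,\dots,c_N$ as the {\em eigenvalues} of the configuration.

\subsection{Time evolution}

 For a multi-peakon solution, put $w=-\frac14[\ve,P]$, which anticommutes with $\ve$, and define $\Psi$ by
 \begin{align}
  \dot\Psi(t,\zeta) & = \left(w(t)-\tfrac{\zeta}{2}\ve\right)\Psi(t,\zeta), & \Psi(0,\zeta) & = 1.
 \end{align}
 This matrix is invertible and entire in $\zeta$.
 For the beam system, the evolution equations for $A$ and $B$ below are contained in \cite[Proposition~3.6]{kasz26}.

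\begin{proposition}\label{propEvo}
 The matrix $L=A\ve$ satisfies $L(t,\zeta)=\Psi(t,\zeta)L(0,\zeta)\Psi(t,\zeta)^{-1}$, so that $D$ and $E$ are conserved.
 Moreover, $W(t,\cdot\,)$ is the sum of the principal parts of
 \begin{align}\label{eqnWt}
  \Psi(t,-\zeta)W(0,\zeta)\Psi(t,\zeta)^{-1}
 \end{align}
 at the poles of $W(0,\cdot\,)$.
\end{proposition}

\begin{proof}
 Set $w_j=-\frac14[\ve,Q_j]$, $a_j=\sum_{k\leq j}m_ky_k$, $b_j=\sum_{k>j}m_ky_k^{-1}$ and
 \begin{align*}
  V_j & = \begin{pmatrix} w_j-\frac{\zeta}{2}\ve & b_j\\ -a_j & w_j+\frac{\zeta}{2}\ve\end{pmatrix}, & Z_j' & = \frac{\partial Z_j}{\partial x_j} = \begin{pmatrix} 0 & y_j^{-1}\\ y_j & 0\end{pmatrix}.
 \end{align*}
 We claim that $\dot T_j=V_jT_j-T_jV_{j-1}$.
 On the right-hand side, the terms linear in $\zeta$ cancel, and the constant terms add up to
 \begin{align*}
  V_j-V_{j-1}+\tfrac12[\ve,p_j]+m_jZ_j' = 0.
 \end{align*}
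 In the coefficient of $\zeta^{-1}$, we may replace $V_j$ and $V_{j-1}$ by their mean, because $[\ve,p_j]$ anticommutes with $p_j$ and $Z_j'$ anticommutes with $Z_j$.
 This coefficient is therefore
 \begin{align*}
  \left(-\tfrac14\bigl[[\ve,Q(x_j)],p_j\bigr]-u_x(x_j)p_j\right)Z_j+u(x_j)\,p_jZ_j'.
 \end{align*}
 Since $[[\ve,q],p]=4\spr{p}{q}\ve-4\spr{\ve}{p}q$, it equals the derivative of $p_jZ_j$ by \eqref{eqnODE}, which proves the claim.

 As $a_0=b_N=0$ and $w_N=-w_0=w$, the first column of $T_N\cdots T_1$ obeys
 \begin{align}\label{eqnAB}\begin{split}
  \dot A & = \left(w-\tfrac{\zeta}{2}\ve\right)A+A\left(w+\tfrac{\zeta}{2}\ve\right), \\
  \dot B & = \left(w+\tfrac{\zeta}{2}\ve\right)B+B\left(w+\tfrac{\zeta}{2}\ve\right)-a_NA.
 \end{split}\end{align}
 This gives $\dot L=[w-\frac{\zeta}{2}\ve,L]$ as well as
 \begin{align}\label{eqnWdot}
  \dot W = \left(w+\tfrac{\zeta}{2}\ve\right)W-W\left(w-\tfrac{\zeta}{2}\ve\right)-a_N.
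 \end{align}
 By variation of constants, $W(t,\cdot\,)$ differs from \eqref{eqnWt} by an entire function.
 It remains to recall that $W(t,\cdot\,)$ is rational and vanishes at infinity.
\end{proof}

\section{Integration of the multi-peakon flow}\label{secINT}

 Let $\cR$ be the ring of all finite sums of functions of the form
 \begin{align}\label{eqnRing}
  t^n\E^{\alpha t}\,\Theta(\nu t), \quad t\in\R,
 \end{align}
 where $n\geq0$ is an integer, $\alpha\in\R$, $\nu\in\R^g$ for some $g\geq0$, and $\Theta$ is a complex-valued real analytic function on $\T^g=\R^g/\Z^g$.
 This ring contains $\E^{ct}$ for all $c\in\C$.
 As it consists of real analytic functions, it has a field of fractions $\cK$, whose elements are meromorphic functions on $\R$.
 We say that a function belongs to $\cK$ if its entries agree with elements of $\cK$ near $t=0$.

\subsection{Baker--Akhiezer functions}

 Fix a compact Riemann surface $\Gamma$ of genus $\gamma$, with a canonical homology basis, period matrix $\tau$, Abel map $\cA$ and Riemann theta function $\theta$ (see \cite{du81}; we set $\theta=1$ if $\gamma=0$).
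 Recall that
 \begin{align}\label{eqnTheta}
  \theta(\xi+a+\tau b) = \E^{-\pi\I\, b\cdot\tau b-2\pi\I\, b\cdot\xi}\,\theta(\xi), \quad a,\,b\in\Z^\gamma.
 \end{align}
 We also fix some $\xi_0\in\C^\gamma$ with $\theta(\xi_0)\not=0$.

\begin{lemma}\label{lemTheta}
 For all $\xi$, $\omega\in\C^\gamma$ and every multi-index $\beta$, the function of $t$ given by $\partial^\beta\theta(\xi+t\omega)/\theta(\xi_0+t\omega)$ belongs to $\cK$.
\end{lemma}

\begin{proof}
 For $a$, $b\in\R^\gamma$, set $\vartheta_\xi(a,b)=\theta(\xi+a+\tau b)\exp(\pi\I\, b\cdot\tau b+2\pi\I\, b\cdot\xi)$.
 By \eqref{eqnTheta}, this function is $\Z^\gamma$-periodic in $a$ and gets multiplied by $\E^{-2\pi\I\, n\cdot a}$ when $n\in\Z^\gamma$ is added to $b$.
 Hence its product $H_\xi$ with the complex conjugate of $\vartheta_{\xi_0}$ is real analytic on $\T^{2\gamma}$ and entire in $\xi$.
 Writing $\omega=a+\tau b$ with real $a$ and $b$, we have
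 \begin{align*}
  \frac{\theta(\xi+t\omega)}{\theta(\xi_0+t\omega)} = \E^{2\pi\I t\, b\cdot(\xi_0-\xi)}\,\frac{H_\xi(ta,tb)}{H_{\xi_0}(ta,tb)},
 \end{align*}
 and the claim follows by differentiating with respect to $\xi$.
\end{proof}

 Suppose that we are given finitely many points $\infty_l\in\Gamma$, together with germs $k_l$ of meromorphic functions at these points.
 For a divisor $\cD$, let $\cB_t(\cD)$ be the space of all functions $\psi$ that are meromorphic away from the points $\infty_l$, for which $\psi\E^{-tk_l}$ is meromorphic at $\infty_l$, and whose divisor is at least $-\cD$.
 Orders and Laurent coefficients at $\infty_l$ always refer to $\psi\E^{-tk_l}$.

\begin{lemma}\label{lemBA}
 If $\deg\cD>2\gamma$, then there are functions $\psi_i(t,\cdot\,)$ which form a basis of $\cB_t(\cD)$ for all small $t$, and whose Laurent coefficients at every point of $\Gamma$ are analytic at $t=0$ and belong to $\cK$.
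\end{lemma}

\begin{proof}
 The space $\cB_t(\cD)$ consists of the sections of a line bundle of degree $\deg\cD$, so that its dimension does not depend on $t$ by the Riemann--Roch theorem.
 Since $\cD$ is very ample, $\cB_0(\cD)$ has a basis of functions $f_i$ for which the effective divisor $(f_i)+\cD$ consists of distinct points other than the $\infty_l$.
 No nonzero holomorphic differential vanishes at all of these points, so that $\gamma$ of them form a non-special divisor.
 By Riemann's theorem, this divisor is the zero divisor of $z\mapsto\theta(\cA(z)-\xi_i)$ for some $\xi_i\in\C^\gamma$.
 Let $\Omega$ be the differential of the second kind with principal parts $dk_l$ and vanishing $a$-periods, and let $2\pi\I\omega$ be its vector of $b$-periods.
 In view of \eqref{eqnTheta}, the functions
 \begin{align*}
  \psi_i(t,z) = f_i(z)\exp\left(t\int^z\Omega\right)\frac{\theta(\cA(z)-\xi_i+t\omega)}{\theta(\cA(z)-\xi_i)\,\theta(\xi_0+t\omega)}
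 \end{align*}
 are single-valued and lie in $\cB_t(\cD)$.
 They are linearly independent for $t=0$, and hence for small $t$.
 Their Laurent coefficients are linear combinations of products of functions $t^n\E^{ct}$ with quotients as in Lemma~\ref{lemTheta}.
\end{proof}

\subsection{Solution of the equations of motion}

 We now return to a multi-peakon solution, in arbitrary signature.

\begin{proposition}\label{propPsi}
 The Taylor coefficients of $\Psi(t,\cdot\,)$ at every point of $\C$ belong to $\cK$.
\end{proposition}

\begin{proof}
 We first describe $\Psi$ near $\zeta=\infty$.
 As $L(t,\infty)=\ve$ and $\ve^2=1$, the spectrum of $L(t,\zeta)$ is close to $\{-1,1\}$ for large $\zeta$.
 Applying the function which equals $\pm1$ near $\pm1$ to $L$, we obtain a matrix $S(t,\zeta)=\ve+S_1(t)\zeta^{-1}+\dots$, analytic at infinity, with $S^2=1$ and $S(t,\zeta)=\Psi S(0,\zeta)\Psi^{-1}$.
 Thus $S_1$ anticommutes with $\ve$, and the constant term of $\dot S=[w-\frac{\zeta}{2}\ve,S]$ yields $S_1=-2w$.
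 The matrix $Y=\Psi\exp(t\zeta S(0,\zeta)/2)$ solves
 \begin{align*}
  \dot Y = \left(w-\tfrac{\zeta}{2}\ve+\tfrac{\zeta}{2}S(t,\zeta)\right)Y,
 \end{align*}
 where the coefficient is $\OO(\zeta^{-1})$.
 Consequently, $Y$ is analytic at infinity with $Y(t,\infty)=1$.

 Let $\Gamma$ be the compact Riemann surface of a splitting field for the characteristic polynomial of $L(0,\zeta)$ over $\C(\zeta)$.
 Then $\zeta$ is a meromorphic function on $\Gamma$, whose poles we denote by $\infty_l$.
 There is a matrix $C$ of meromorphic functions on $\Gamma$ such that $C^{-1}L(0,\zeta)C$ is in Jordan form.
 The $i$-th diagonal entry of this form takes a value $\varepsilon_{il}=\pm1$ at $\infty_l$, so that $S(0,\zeta)=C\diag_i(\varepsilon_{il})C^{-1}$ near $\infty_l$.
 With $\Delta_l=\diag_i(\E^{t\varepsilon_{il}\zeta/2})$, this gives $\Psi C\Delta_l=YC$ there.
 Choose a divisor $\cD$ of degree greater than $2\gamma$ which bounds the poles of all entries of $C$.
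 Then the entries in the $i$-th column of $\Psi C$ lie in the space $\cB_t(\cD)$ corresponding to $k_l=-\varepsilon_{il}\zeta/2$.

 Now consider all matrices $\Xi$ whose columns have entries in these spaces, and impose the following two conditions:
 \begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
  \item The matrix $\Xi C^{-1}$ is analytic away from the points $\infty_l$.
  \item The matrix $\Xi\Delta_lC^{-1}$ is analytic at $\infty_l$ with value $1$, for every $l$.
 \end{enumerate}
 They are satisfied by $\Xi=\Psi C$.
 Conversely, they imply that $\Xi C^{-1}\Psi^{-1}$ is analytic on all of $\Gamma$ and equal to $1$ at $\infty_l$, so that $\Xi=\Psi C$.
 Only finitely many Laurent coefficients enter the two conditions.
 With respect to the bases from Lemma~\ref{lemBA}, they thus amount to a finite linear system with coefficients in $\cK$, which has exactly one solution for each small $t$.
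 By Cramer's rule, this solution belongs to $\cK$.
 Hence so do the Taylor coefficients of $\Psi=\Xi C^{-1}$ in any local coordinate on $\Gamma$, and we may choose one in which $\zeta-\zeta_0$ is a power of the coordinate.
\end{proof}

\begin{theorem}\label{thmK}
 For every multi-peakon solution, all $\E^{x_j}$ and $p_j$ belong to $\cK$.
\end{theorem}

\begin{proof}
 By Proposition~\ref{propPsi}, the principal parts of \eqref{eqnWt} have coefficients in $\cK$.
 Since the poles are nonzero and do not move, Proposition~\ref{propEvo} shows that the Taylor coefficients of $W(t,\cdot\,)$ at zero belong to $\cK$.
 Now apply Lemma~\ref{lemCF}.
\end{proof}

\section{Conservative continuation through collisions}\label{secCC}

 In this section, the signature is Euclidean.
 Amplitudes may then blow up in finite time.
 We regularize the flow with Lagrangian variables, in the spirit of the scalar theory in \cite{brco07, hora07}.

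 To this end, we introduce the function
 \begin{align*}
  I(x) = \frac12\int_\R\E^{-|x-y|}Q(y)dy = \frac12\int_\R\sgn(x-y)U(y)dy,
 \end{align*}
 which satisfies $I_x=U$ and $Q=I-U_x$.
 The Leibniz rule holds for functions of bounded variation when they are evaluated as means.
 Therefore, \eqref{eqnVCH} can be rewritten as $M_t=(1-\partial_x^2)(uQ)-\frac12(Q^2)_x\ve$.
 Convolving with $\frac12\E^{-|x|}$ and with $\frac12\sgn(x)$ gives
 \begin{align}
  \label{eqnWeak} U_t+uU_x & = uI+\frac{\ve}{4}\int_\R\sgn(x-y)\E^{-|x-y|}Q(y)^2dy, \\
  \label{eqnQt} Q_t+(uQ)_x & = F-\frac{\ve}{2}Q^2, \qquad F(x)=\frac{\ve}{2}P^2+\frac12\int_\R\sgn(x-y)u(y)Q(y)dy.
 \end{align}

\begin{theorem}\label{thmCons}
 For every multi-peakon solution, the positions $x_j$ and the heights $U(x_j)$ extend to real analytic functions on $\R$ with bounded derivatives, and $x_1\leq\dots\leq x_N$.
 The set of collision times, at which two positions coincide, is discrete.
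 At all other times, the meromorphic extensions of $x_j$ and $p_j$ form a configuration with the initial eigenvalues and satisfy \eqref{eqnODE}.
 The function $U$ extends to a continuous weak solution of \eqref{eqnWeak} on $\R^2$, with
 \begin{align}\label{eqnBounds}
  \int_\R U^2+U_x^2\,dx & \leq 2E, & |U(x)| & \leq \sqrt{E}\,\min\biggl(1,\sum_{j=1}^N\E^{-|x-x_j|}\biggr).
 \end{align}
\end{theorem}

\begin{proof}
 For $1\leq j<N$, set $\eta_j=s_jQ_j$ and $h_j=s_jQ_j^2$, and let $\iota_j$ and $F_j$ be the mean values of $\spr{\ve}{I}$ and $F$ over $(x_j,x_{j+1})$.
 On this interval, we have $u_x=\spr{\ve}{I}-\spr{\ve}{Q_j}$.
 Averaging \eqref{eqnQt} over it, we find
 \begin{align}\label{eqnLag}
  \dot s_j & = \iota_js_j-\spr{\ve}{\eta_j}, & \dot\eta_j & = s_jF_j-\tfrac12h_j\ve, & \dot h_j & = 2\spr{\eta_j}{F_j}-\iota_jh_j.
 \end{align}
 We supplement these equations with $\dot x_1=u(x_1)$ and $\dot P=\frac12\int_\R uQ\,dx$.
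 If the $j$-th interval is parametrized by $x_j+\sigma s_j$ with $\sigma\in[0,1]$, then $Q\,dx=\eta_jd\sigma$ there.
 On the two unbounded intervals, $Q=\pm P$ and $u$ is an exponential.
 It follows that $I$ and $U$ at the points $x_j+\sigma s_j$, as well as $\iota_j$, $F_j$ and $\int_\R uQ\,dx$, are given by entire functions of $s$, $\eta$ and $P$.
 So we have obtained an autonomous system for $(x_1,s,\eta,h,P)$ with an entire right-hand side.

 Consider the maximal solution of this system.
 The equations \eqref{eqnLag} are linear in $(s_j,\eta_j,h_j)$ and conserve $\eta_j^2-s_jh_j$.
 Hence this triple stays on the cone $\eta_j^2=s_jh_j$ and never reaches its vertex, which implies $s_j$, $h_j\geq0$.
 The zeros of $s_j$ are isolated by analyticity.
 Away from them, we recover $Q_j=\eta_j/s_j$ and $p_j=(Q_j-Q_{j-1})/2$.
 The equations \eqref{eqnODE} and the conservation of $D$ persist by the identity theorem, and $p_j\not=0$ by \eqref{eqnTrace}.

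 At these times, the integral in \eqref{eqnBounds} equals $2E$, so that $|U|\leq\sqrt{E}$.
 The exponential bound follows because $U_{xx}=U$ away from the peaks.
 In turn, we get $|I|$, $|P|\leq N\sqrt{E}$, as well as $|\dot x_j|\leq\sqrt{E}$ and
 \begin{align*}
  h_j = \int_{x_j}^{x_{j+1}}(I-U_x)^2dx \leq 2N^2Es_j+4E.
 \end{align*}
 Thus all variables remain bounded on finite time intervals, and the solution is global.
 The same estimates bound the right-hand side of \eqref{eqnWeak}, whose value at $x_j$ is the time derivative of $U(x_j)$.
 Finally, $U$ is continuous across the collision times, so that \eqref{eqnBounds} holds at all times and \eqref{eqnWeak} holds weakly on $\R^2$.
\end{proof}

 We call this extension the {\em conservative} multi-peakon solution.
 For scalar peakons, every solution with amplitudes of both signs has a collision at some real time.
 The situation is quite different for vector peakons.

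\begin{corollary}
 Three peakons never meet at one point.
 The configurations whose solution has a collision form a set of Hausdorff dimension at most $(d+1)N-(d-1)$.
 In particular, this set has measure zero when $d\geq2$.
\end{corollary}

\begin{proof}
 Let $N\geq2$.
 For $1<j<N$ we have
 \begin{align*}
  4p_j^2s_{j-1}s_j = s_{j-1}h_j+s_jh_{j-1}-2\spr{\eta_{j-1}}{\eta_j},
 \end{align*}
 and similarly $4p_1^2s_1$ and $4p_N^2s_{N-1}$ are polynomials in $(s,\eta,h,P)$.
 By \eqref{eqnTrace}, the product of these $N$ continuous functions is bounded away from zero.
 Since $s_j=0$ forces $\eta_j=0$, two consecutive gaps cannot vanish together.

 The states of the regularized system form a manifold of dimension $(d+1)N$.
 Those with $s_j=0$ form a submanifold of codimension $d$, as $(s_j,\eta_j,h_j)$ is then confined to a ray.
 The flow is analytic, so that the orbits through this submanifold fill a set of dimension at most $(d+1)N-d+1$.
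\end{proof}

\section{Long-time asymptotics}\label{secLT}

 We only consider the limit $t\rightarrow\infty$, since \eqref{eqnODE} is invariant under changing the signs of $t$ and of all amplitudes.

\subsection{Asymptotics of positions and heights}

 Given finitely many elements of $\cK$, we may use the same $\nu\in\R^g$ in all terms \eqref{eqnRing} that occur.
 After passing to a subtorus, we may also assume that the components of $\nu$ are rationally independent.
 Every half-orbit of the flow $\varphi\mapsto\varphi+\nu t$ is then dense in $\T^g$.

\begin{lemma}\label{lemAsy}
 Let $f$ be a real-valued Lipschitz continuous function on $[0,\infty)$.
 \begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
  \item If $f$ is bounded and agrees with an element of $\cK$, then $f(t)=\Phi(\nu t)+o(1)$.
  \item If $\E^f$ agrees with an element of $\cK$, then $f(t)=\alpha t+n\log t+\Phi(\nu t)+o(1)$ for some $\alpha\in\R$ and $n\in\Z$.
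 \end{enumerate}
 In both cases, $\Phi$ is a continuous function on $\T^g$.
\end{lemma}

\begin{proof}
 We may assume that the element in question is nonzero.
 Collecting the dominant terms in its numerator and denominator, we write it as
 \begin{align*}
  t^n\E^{\alpha t}\,\frac{\Theta_1(\nu t)+o(1)}{\Theta_2(\nu t)+o(1)},
 \end{align*}
 where the real analytic function $\Theta=\Theta_1\Theta_2$ does not vanish identically.
 In the first case, $t^n\E^{\alpha t}$ has to be bounded, hence convergent, and we set $h=f$.
 In the second case, we set $h=f-\alpha t-n\log t$.
 Either way, $h$ is Lipschitz continuous on $[1,\infty)$, and $h(t_k)$ has a finite limit whenever $t_k\rightarrow\infty$ and $\nu t_k\rightarrow\varphi$ with $\Theta(\varphi)\not=0$.

 Now let $t_k\rightarrow\infty$ and $\nu t_k\rightarrow\varphi$ for an arbitrary $\varphi\in\T^g$.
 The analytic function $\sigma\mapsto\Theta(\varphi+\nu\sigma)$ does not vanish identically, because orbits are dense.
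 So there are arbitrarily small $\sigma$ for which $h(t_k+\sigma)$ converges, and Lipschitz continuity shows that $h(t_k)$ is a Cauchy sequence.
 By interlacing sequences, its limit $\Phi(\varphi)$ depends only on $\varphi$.
 A diagonal argument proves that $\Phi$ is continuous, and then $h(t)-\Phi(\nu t)\rightarrow0$ by compactness of $\T^g$.
\end{proof}

 This lemma leads directly to our main result.

\begin{theorem}\label{thmMain}
 Consider either a conservative multi-peakon solution in Euclidean signature, or a multi-peakon solution in any signature which exists for all $t\geq0$ and has bounded amplitudes.
 Then there are a vector $\nu\in\R^g$ with rationally independent components, numbers $v_j\in\R$ and $n_j\in\Z$, and continuous functions $X_j:\T^g\rightarrow\R$ and $\cU_j:\T^g\rightarrow\cV$ such that, as $t\rightarrow\infty$,
 \begin{align}\label{eqnMain}\begin{split}
  x_j(t) & = v_jt+n_j\log t+X_j(\nu t)+o(1), \\
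  U(x_j(t),t) & = \cU_j(\nu t)+o(1).
 \end{split}\end{align}
\end{theorem}

\begin{proof}
 By Theorem~\ref{thmK} and analyticity, the functions $\E^{x_j}$ and the components of $U(x_j)$ agree with elements of $\cK$ on $[0,\infty)$.
 The positions are Lipschitz continuous, and the heights are bounded and Lipschitz continuous.
 This follows from Theorem~\ref{thmCons} in the first case and from \eqref{eqnODE} in the second one.
 Hence Lemma~\ref{lemAsy} applies.
\end{proof}

 When the peakons separate, the limiting motion is governed by the long-range part of \eqref{eqnODE}, a vector analogue of the closed dressing chains in \cite{vesh93}.

\begin{corollary}\label{corSep}
 If all gaps $s_j$ in Theorem~\ref{thmMain} tend to infinity, then
 \begin{align*}
  p_j(t) & = \cU_j(\nu t)+o(1), & v_j & = \int_{\T^g}\spr{\ve}{\cU_j(\varphi)}d\varphi,
 \end{align*}
 and the quasi-periodic functions $q_j(t)=\cU_j(\nu t)$ solve
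 \begin{align}\label{eqnChain}
  \dot q_j = \sum_{k=1}^N\sgn(j-k)\bigl(\spr{\ve}{q_j}q_k-\spr{q_j}{q_k}\ve\bigr).
 \end{align}
\end{corollary}

\begin{proof}
 The matrix $(\E^{-|x_j-x_k|})$, which maps amplitudes to heights, tends to the identity.
 This proves the first claim.
 The second one follows by averaging $\dot x_j=\spr{\ve}{U(x_j)}$ over time.
 To obtain \eqref{eqnChain}, integrate \eqref{eqnODE} over $[t_k,t_k+t]$ and pass to the limit along a sequence $t_k\rightarrow\infty$ with $\nu t_k\rightarrow0$ in $\T^g$.
\end{proof}

\subsection{Resolution in Euclidean signature}

 For a conservative solution, we call a maximal set $J$ of indices with the same pair $(v_j,n_j)=(v_J,n_J)$ a {\em cluster}.
 Clusters consist of consecutive indices.
 Distances within a cluster stay bounded, whereas distances between different clusters tend to infinity.
 For $\varphi\in\T^g$, let $U_J(\,\cdot\,,\varphi)$ be the function in $H^1(\R;\cV)$ which takes the value $\cU_j(\varphi)$ at $X_j(\varphi)$ for all $j\in J$ and solves $f''=f$ elsewhere.
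 It is unique, and its existence is part of the next proof.
 When $J=\{j\}$, it is the single peakon $\cU_j(\varphi)\E^{-|x-X_j(\varphi)|}$.

\begin{theorem}\label{thmRes}
 Every conservative multi-peakon solution satisfies
 \begin{align}\label{eqnRes}
  \lim_{t\rightarrow\infty}\ \sup_{x\in\R}\ \biggl|U(x,t)-\sum_J U_J(x-v_Jt-n_J\log t,\nu t)\biggr| = 0.
 \end{align}
 As $t\rightarrow\infty$ through non-collision times, the eigenvalues of the configuration $(x_j,p_j)_{j\in J}$ converge for each cluster $J$.
 Taken together, their limits are exactly $c_1,\dots,c_N$.
 In particular, if $\{j\}$ is a cluster, then $|p_j(t)|$ converges to one of the eigenvalues.
\end{theorem}

\begin{proof}
 Let $t_k\rightarrow\infty$ with $\nu t_k\rightarrow\varphi$.
 By \eqref{eqnBounds}, the translates $U(\,\cdot+v_Jt_k+n_J\log t_k,t_k)$ are bounded in $H^1$.
 In view of \eqref{eqnMain}, each of their locally uniform limit points has the properties that define $U_J(\,\cdot\,,\varphi)$.
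 So this function exists, inherits the bounds \eqref{eqnBounds}, and is the limit of the translates.
 For the same reason, it is the locally uniform limit of $U_J(\,\cdot\,,\nu t_k)$.
 Far from their peaks, all these functions are uniformly small by \eqref{eqnBounds}.
 Hence \eqref{eqnRes} holds along $t_k$, which suffices because $\T^g$ is compact.

 Next, let $\bg_0$ be the block diagonal part of $\bg$ with respect to the clusters, and let $\delta$ be the smallest distance between two clusters.
 Suppose that $J$ lies to the left of $J'$, with $a=\max J$ and $b=\min J'$.
 If the vectors $\xi$ and $\xi'$ are supported on $J$ and $J'$, then
 \begin{align*}
  \bigl|\xi^\top\bg\xi'\bigr| = \E^{-(x_b-x_a)/2}\bigl|(\bg\xi)_a^\top(\bg\xi')_b\bigr| \leq \E^{-\delta/2}\bigl(\xi^\top\bg\xi\bigr)^{1/2}\bigl(\xi'^\top\bg\xi'\bigr)^{1/2},
 \end{align*}
 by the Cauchy--Schwarz inequality for $\bg$, whose diagonal blocks equal $1$.
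 Therefore $(1-\varepsilon)\bg_0\leq\bg\leq(1+\varepsilon)\bg_0$ with $\varepsilon=N\E^{-\delta/2}\rightarrow0$.
 Ostrowski's theorem \cite[Theorem~4.5.9]{hojo13} states that a congruence $H\mapsto CHC^\top$ multiplies the ordered eigenvalues of a symmetric matrix by factors between the extreme eigenvalues of $CC^\top$.
 Thus the eigenvalues of $\bg^{1/2}\bp\bg^{1/2}$ and $\bg_0^{1/2}\bp\bg_0^{1/2}$ agree up to factors in $[1-\varepsilon,1+\varepsilon]$.
 By Lemma~\ref{lemSpec}, the combined list of eigenvalues of all clusters tends to $c_1,\dots,c_N$.

 Finally, the coefficients of the function $D$ belonging to one cluster are meromorphic in $t$ and bounded for large $t$, hence continuous.
 Their set of limit points is connected and, by what we have just shown, finite.
 So they converge.
\end{proof}

\subsection{Separation in Lorentzian signature}

 Now let the signature be Lorentzian.
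 We call a multi-peakon solution {\em positive} if $p_j^2>0$ and $m_j>0$ for all $j$ at $t=0$.
 For $d=2$, these are the solutions with positive masses considered in \cite{kasz26}.
 The first step of the following proof is the argument of \cite[Lemma~3.10]{kasz26}.

\begin{theorem}\label{thmLor}
 Every positive multi-peakon solution is global with bounded amplitudes, and its velocities in \eqref{eqnMain} satisfy $0<v_1<\dots<v_N$.
 In particular, Corollary~\ref{corSep} applies.
 The eigenvalues can be labeled such that $0<c_1<\dots<c_N$, and then $p_j(t)^2\rightarrow c_j^2$.
\end{theorem}

\begin{proof}
 Positivity persists by \eqref{eqnNorm} and the inequality $m_j^2\geq p_j^2$.
 As $m_1+\dots+m_N$ is conserved, the amplitudes are bounded.
 Now \eqref{eqnTrace} shows that the gaps $s_j$ and the quantities $\rho_j=(p_j^2)^{1/2}\leq m_j$ are bounded away from zero.
 Hence the solution is global, Theorem~\ref{thmMain} applies, and $v_1>0$.

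 For $j=N$, all terms in \eqref{eqnNorm} are non-negative, so that $\E^{-s_{N-1}}$ is integrable over $[0,\infty)$.
 If $\E^{-s_j}$ is integrable, then so are the negative terms in \eqref{eqnNorm}, and therefore so is $\E^{-s_{j-1}}$.
 Thus $\varepsilon=\sum_j\E^{-s_j}$ is integrable, all gaps tend to infinity, and every $\rho_j$ converges.
 By \eqref{eqnA}, the coefficients of $A-(1-p_N/\zeta)\cdots(1-p_1/\zeta)$ tend to zero.
 As $D=A\overline{A}$, we may label the eigenvalues such that $\rho_j\rightarrow c_j>0$.

 Up to an error $\OO(\varepsilon)$, the derivative of $p_j$ is $m_jQ(x_j)-\spr{p_j}{Q(x_j)}\ve$.
 We insert $Q(x_j)=Q_j-p_j$ and $Q(x_{j+1})=Q_j+p_{j+1}$ and note that the terms with $Q_j$ drop out of
 \begin{align*}
  \frac{d}{dt}\spr{p_j}{p_{j+1}} = (m_{j+1}-m_j)\spr{p_j}{p_{j+1}}+\rho_j^2m_{j+1}-\rho_{j+1}^2m_j+\OO(\varepsilon).
 \end{align*}
 The functions $\chi_j=\spr{p_j}{p_{j+1}}+\rho_j\rho_{j+1}$ and $\kappa_j=(\rho_jm_{j+1}+\rho_{j+1}m_j)/\chi_j$ lie between two positive constants.
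 Since $\dot s_j=m_{j+1}-m_j+\OO(\varepsilon)$ and $\dot\rho_j=\OO(\varepsilon)$, we arrive at
 \begin{align}\label{eqnGap}
  \frac{d}{dt}\left(s_j-\log\chi_j\right) = (\rho_{j+1}-\rho_j)\kappa_j+\OO(\varepsilon).
 \end{align}
 This shows that $v_{j+1}-v_j$, which is non-negative, has the same sign as $c_{j+1}-c_j$.

 It remains to exclude a maximal run $c_a=\dots=c_b$ with $a<b$.
 Whenever $v_{j+1}=v_j$, the integrability of $\E^{-s_j}$ forces $n_{j+1}-n_j\geq2$.
 It then follows from \eqref{eqnNorm}, \eqref{eqnMain} and Corollary~\ref{corSep} that $t^2\dot\rho_j$ is a continuous quasi-periodic function up to $o(1)$.
 Denoting its mean value by $-\beta_j$, an integration by parts yields
 \begin{align*}
  \rho_j(t) = c_j+\beta_jt^{-1}+o(t^{-1}).
 \end{align*}
 The gaps adjacent to the run grow linearly.
 Hence the positive terms in $\dot\rho_a$ and the negative terms in $\dot\rho_b$ are exponentially small, which gives $\beta_b\leq0\leq\beta_a$.
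 On the other hand, $s_j\geq2\log t-\OO(1)$ and \eqref{eqnGap} imply $\beta_j<\beta_{j+1}$ for $a\leq j<b$, a contradiction.
\end{proof}

\section{Bound states and logarithmic drift}\label{secEX}

 Our two examples live in the Euclidean plane with orthonormal basis $\ve$, $\vf$.
 The first one shows that clusters may contain more than one peakon.

\begin{proposition}
 Let $\sn$, $\cn$, $\dn$ be the Jacobi elliptic functions with modulus $k\in(0,1)$, and set $k'=\sqrt{1-k^2}$.
 Up to a shift in time, the functions
 \begin{align*}
  x_2 & = -x_1 = -\log\dn t, & p_1 & = \frac{1}{\dn t}\left(k'\vf-\frac{\cn t}{\sn t}\ve\right), & p_2 & = \frac{1}{\dn t}\left(k'\vf+\frac{\cn t}{\sn t}\ve\right)
 \end{align*}
 form a conservative two-peakon solution, which is periodic in time.
\end{proposition}

\begin{proof}
 For $x_1=-x_2$, $p_1=m\ve+\mu\vf$ and $p_2=-m\ve+\mu\vf$, the system \eqref{eqnODE} reduces to
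 \begin{align*}
  \dot x_2 & = -m\left(1-\E^{-2x_2}\right), & \dot m & = m^2\E^{-2x_2}+\mu^2, & \dot\mu & = \mu\dot x_2.
 \end{align*}
 These equations hold for the given functions, by the differentiation formulas for $\sn$, $\cn$, $\dn$ and the identities $\dn^2=1-k^2\sn^2=k'^2+k^2\cn^2$.
\end{proof}

 The second example shows that the logarithmic term in \eqref{eqnMain} cannot be omitted.

\begin{proposition}
 The conservative solution with initial positions $-\log2$, $0$, $\log2$ and initial amplitudes $-2\ve$, $2\ve+\vf$, $-2\ve$ satisfies
 \begin{align*}
  x_3(t) = \log\frac{2t^2-2t+3+5\E^{-2t}}{4}.
 \end{align*}
 In particular, $v_3=0$ and $n_3=2$.
\end{proposition}

\begin{proof}
 Initially, \eqref{eqnA} gives $A=(1-\zeta^{-2})(1-P/\zeta)$ with $P=\vf-2\ve$, so that $w=-\frac12\ve\vf$.
 The first equation in \eqref{eqnAB} is a closed system for the coefficients of $A$, and this $A$ is an equilibrium.
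 Therefore $\Psi(t,\zeta)=\exp(-\frac{t}{2}(\zeta\ve+\ve\vf))$, where $(\zeta\ve+\ve\vf)^2=\zeta^2-1$.
 The Weyl function has at most simple poles at $\kappa=\pm1$ and $\kappa=\pm\sqrt5$, with paravector residues $R_\kappa$.
 With the trace normalized by $\tr1=1$, we have
 \begin{align*}
  y_3 = -W(0) = \sum_\kappa\kappa^{-1}\tr R_\kappa.
 \end{align*}
 For $\kappa=\pm1$, the residue is a polynomial in $t$ of degree at most two by \eqref{eqnWt}.
 For $\kappa=\pm\sqrt5$, it satisfies $R_\kappa(\kappa-P)=0$ and is thus a multiple of $\kappa+P$.
 Then \eqref{eqnWdot} yields $\tr\dot R_\kappa=\kappa\tr(\ve R_\kappa)=-2\tr R_\kappa$.
 Consequently,
 \begin{align*}
  y_3(t) = \alpha_2t^2+\alpha_1t+\alpha_0+\beta\E^{-2t}.
 \end{align*}
 Expanding $W(0,\zeta)$ at infinity with the help of \eqref{eqnRec}, the coefficient of $\zeta^{-2}$ gives
 \begin{align*}
  \alpha_0+5\beta = \sum_\kappa\kappa\tr R_\kappa(0) = \sum_{j,k=1}^3\min(y_j,y_k)\spr{p_j}{p_k}\Big|_{t=0} = 7.
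 \end{align*}
 Moreover, $y_3(0)=2$, and \eqref{eqnODE} shows that $\dot y_3(0)=-3$ and $\ddot y_3(0)=6$.
 These four equations determine the constants.
\end{proof}

\begin{remark}
 Theorem~\ref{thmMain} covers all initial configurations in Euclidean signature, but it does not tell which of them produce bound states or logarithmic terms.
 We also do not claim a rate of convergence in \eqref{eqnMain}, or that the integers $n_j$ vanish in Theorem~\ref{thmLor}.
 For two positive peakons of the beam system, exponential convergence of the amplitudes is known from \cite{kasz26}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{besasz00}
R.\ Beals, D.\ H.\ Sattinger and J.\ Szmigielski, {\em Multipeakons and the classical moment problem}, Adv.\ Math.\ {\bf 154} (2000), 229--257.

\bibitem{besz23}
R.\ Beals and J.\ Szmigielski, {\em A 2-component Camassa--Holm equation, Euler--Bernoulli beam problem, and noncommutative continued fractions}, Comm.\ Pure Appl.\ Math.\ {\bf 76} (2023); arXiv:2011.05964.

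\bibitem{besz25}
R.\ Beals and J.\ Szmigielski, {\em A generalization of the beam problem: Connection to multi-component Camassa--Holm dynamics}, arXiv:2509.14639.

\bibitem{brco07}
A.\ Bressan and A.\ Constantin, {\em Global conservative solutions of the Camassa--Holm equation}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 183} (2007), 215--239.

\bibitem{caho93}
R.\ Camassa and D.\ D.\ Holm, {\em An integrable shallow water equation with peaked solitons}, Phys.\ Rev.\ Lett.\ {\bf 71} (1993), 1661--1664.

\bibitem{chhusz16}
X.-K.\ Chang, X.-B.\ Hu and J.\ Szmigielski, {\em Multipeakons of a two-component modified Camassa--Holm equation and the relation with the finite Kac--van Moerbeke lattice}, Adv.\ Math.\ {\bf 299} (2016), 1--35.

\bibitem{du81}
B.\ A.\ Dubrovin, {\em Theta functions and non-linear equations}, Russian Math.\ Surveys {\bf 36} (1981), no.~2, 11--92.

\bibitem{ecko14}
J.\ Eckhardt and A.\ Kostenko, {\em An isospectral problem for global conservative multi-peakon solutions of the Camassa--Holm equation}, Comm.\ Math.\ Phys.\ {\bf 329} (2014), 893--918.

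\bibitem{gewa13}
X.\ Geng and H.\ Wang, {\em Coupled Camassa--Holm equations, $N$-peakons and infinitely many conservation laws}, J.\ Math.\ Anal.\ Appl.\ {\bf 403} (2013), 262--271.

\bibitem{hora07}
H.\ Holden and X.\ Raynaud, {\em Global conservative multipeakon solutions of the Camassa--Holm equation}, J.\ Hyperbolic Differ.\ Equ.\ {\bf 4} (2007), 39--64.

\bibitem{hns26}
A.\ N.\ W.\ Hone, V.\ S.\ Novikov and J.\ Szmigielski, {\em Vector peakon equations and isospectral flows in Clifford algebras}, arXiv:2606.17238.

\bibitem{hojo13}
R.\ A.\ Horn and C.\ R.\ Johnson, {\em Matrix Analysis}, 2nd ed., Cambridge University Press, Cambridge, 2013.

\bibitem{kasz26}
A.\ Karlson and J.\ Szmigielski, {\em Two-peakon dynamics in the Clifford algebra generalization of the Camassa--Holm equation}, arXiv:2608.08194.

\bibitem{kr77}
I.\ M.\ Krichever, {\em Methods of algebraic geometry in the theory of non-linear equations}, Russian Math.\ Surveys {\bf 32} (1977), no.~6, 185--213.

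\bibitem{sewi85}
G.\ Segal and G.\ Wilson, {\em Loop groups and equations of KdV type}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ {\bf 61} (1985), 5--65.

\bibitem{vesh93}
A.\ P.\ Veselov and A.\ B.\ Shabat, {\em Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct.\ Anal.\ Appl.\ {\bf 27} (1993), 81--96.

\end{thebibliography}

\end{document}
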